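\documentclass{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\PP{\mathbf{P}}
\def\KK{\mathcal{K}}
\def\MM{\mathcal{M}}
\def\Ar{\mathcal{A}}
\def\BB{\mathrm{B}}
\def\Sing{\mathrm{Sing}}

\begin{document}
\title{Measurable realization of simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a simplicial set $F$ we attach the space $\MM(F)$ of measurable, almost everywhere simplicial maps from the simplex with vertex set $[0,1]$ to $F$. It is a complete metric space for convergence in probability, and the functor $\MM$ preserves finite limits. We prove that $\MM(F)$ always has the weak homotopy type of $F$, that Kan fibrations become Hurewicz fibrations, and that a connected Kan complex yields an absolute neighborhood retract exactly when it has finitely many nonzero homotopy groups. We deduce that iterating $G\mapsto L(\Omega,G)/G$ from a discrete abelian group produces locally trivial principal bundles and Eilenberg--MacLane spaces in all degrees. This answers questions of Marin.
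\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Context}
Let $\Omega=[0,1]$, with the Lebesgue measure $\la$. For $X$ a metric space of diameter at most $1$, let $L(\Omega,X)$ be the space of Borel maps $\Omega\to X$ with separable range, up to null sets, with the metric $\int d(f(t),g(t))\dd t$. Sets are given the discrete metric.

In \cite{CCS}, Marin proposed to geometrize the homotopy category by means of such spaces of random variables. He showed that $L(\Omega,\Gamma)/\Gamma$ is a complete metric classifying space for a discrete group $\Gamma$. When $\Gamma$ is abelian it is again a metric group, and he asked whether a second application of the construction gives a classifying space for it, or at least a $K(\Gamma,2)$, and whether further iterations give all the $K(\Gamma,n)$. The main obstacle he pointed out is the existence of local cross-sections.

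The program was extended to simplicial complexes in \cite{SRV} and to simplicial sets in \cite{RSS}. The realization $L(F)$ of \cite{RSS} is glued from copies of $\triangledown_n=L(\Omega,[n])$. It has the right homotopy type, but it is not metrizable in general, and it is shown there that $L$ does not preserve products. Thus neither the metric nor the group structures of \cite{CCS} survive.

Here we construct a realization by random variables which keeps both, for all simplicial sets. Instead of being glued from cells, it is cut out by equations inside a space of random variables. Its formal properties are then easy, and the work lies in determining its homotopy theory.

\subsection{Constructions and results}
Let $F$ be a simplicial set. A nonempty finite subset $T\subset\Omega$ is totally ordered, so we may set $F(T)=F_{\#T-1}$, and each nonempty $S\subset T$ gives a face map $\alpha\mapsto\alpha|_S$ from $F(T)$ to $F(S)$. Let $\Omega^{(n)}$ be the set of $n$-element subsets of $\Omega$, with the law of $n$ independent uniform points.

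An \emph{array} in $F$ is a map $T\mapsto a(T)\in F(T)$ which has countable range and is Borel on each $\Omega^{(n)}$. We say that $a$ is \emph{simplicial on $T$} if $a(S)=a(T)|_S$ for all nonempty $S\subset T$, and that $a,a'$ \emph{agree on $T$} if $a(S)=a'(S)$ for all such $S$. Set
$$
d_n(a,a')=\PP\big(T\in\Omega^{(n)}\ ;\ a,a'\text{ do not agree on }T\big),\qquad d=\sum_{n\geq1}2^{-n}d_n .
$$
Arrays up to null sets form a metric space $\Ar(F)$. The \emph{measurable realization} of $F$ is
$$
\MM(F)=\{x\in\Ar(F)\ ;\ \text{for all $n$, $x$ is simplicial on almost every }T\in\Omega^{(n)}\}.
$$

\begin{proposition}\label{prop:formal}
$\MM$ is a functor from simplicial sets to complete metric spaces and $1$-Lipschitz maps. As a functor to topological spaces it preserves finite limits. If $F$ is countable then $\MM(F)$ is separable.
\end{proposition}
\begin{proof}
The metric $d$ defines the product uniformity on $\Ar(F)=\prod_{n\geq 1}L(\Omega^{(n)},F_{n-1})$. So $\Ar(F)$ is complete, and separable if $F$ is countable. The probability of being simplicial on $T\in\Omega^{(n)}$ is $1$-Lipschitz for $d_n$, hence $\MM(F)$ is closed. Simplicial maps act by composition and do not increase $d_n$, and injective ones preserve it. An array in $F\times G$ is a pair of arrays, and the distance between two pairs lies between the maximum and the sum of the distances between their components. Finally, two maps $F\to G$ take the same value at $x\in\MM(F)$ if and only if $x(T)$ lies almost surely in their equalizer.
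\end{proof}

The spaces studied by Marin are special cases.
\begin{itemize}
\item Let $\KK$ be a simplicial complex, and $F_n$ the set of all $(n+1)$-tuples of vertices spanning a face. An element of $\MM(F)$ is determined by its restriction to $\Omega^{(1)}$, and this identifies $\MM(F)$ with the complete space $\bar L(\Omega,\KK)$ of \cite{SRV} (see Lemma 2.1 there). A full simplex gives $\triangledown_n$.
\item If $F$ is the nerve of a group $\Gamma$, then $\MM(F)$ is the space of measurable solutions of $x(s,t)x(t,u)=x(s,u)$. These are the $f(s)^{-1}f(t)$, as one sees by taking $f=x(\omega,\bullet)$ for a generic $\omega$, and $\MM(F)$ is the classifying space of \cite{CCS}.
\end{itemize}

For $u$ a probability measure on a finite totally ordered set, let $q_u$ be the nondecreasing random variable on $\Omega$ with law $u$. For $\alpha\in F_n$ and $u$ in the geometric simplex $\Delta_n$, the array $T\mapsto(q_u|_T)^*\alpha$ belongs to $\MM(F)$ and depends continuously on $u$. If $\sigma:[n]\to[m]$ is nondecreasing then $q_{\sigma_*u}=\sigma\circ q_u$. We thus get a natural continuous map $\iota:|F|\to\MM(F)$.

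\begin{theorem}\label{theo:weak} (see Section \ref{sect:weak})
For every simplicial set $F$, the map $\iota:|F|\to\MM(F)$ is injective, has dense image, and is a weak homotopy equivalence. It is a homeomorphism when $F$ is finite.
\end{theorem}

No Kan condition is required here. The next result describes what this condition brings, and shows that `weak' cannot be removed above. Absolute retracts (AR) and absolute neighborhood retracts (ANR) are understood among metrizable spaces, and Hurewicz fibrations have the homotopy lifting property for all spaces.

\begin{theorem}\label{theo:fib} (see Section \ref{sect:fib})
\begin{enumerate}
\item If $p:E\to B$ is a Kan fibration, then $\MM(E)\to\MM(B)$ is a Hurewicz fibration.
\item For a connected Kan complex $F$, the following are equivalent: $\MM(F)$ is an ANR; $\MM(F)$ has the homotopy type of a CW-complex; $\iota$ is a homotopy equivalence; $\pi_n(F)=0$ for all large $n$.
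\end{enumerate}
\end{theorem}

Both parts rest on the fact that approximate solutions of the simplicial equations can be corrected \emph{continuously}. For $m\geq0$, call a Kan fibration $p:E\to B$ \emph{$m$-truncated} if the homotopy groups of its fibers vanish in degrees $>m$, at all base points. Given $(a,b)\in\Ar(E)\times\MM(B)$, call $T$ \emph{good} for $(a,b)$ if $a$ and $b$ are simplicial on $T$ and $p(a(T))=b(T)$. Let $e_n(a,b)$ be the probability that $T\in\Omega^{(n)}$ is not good.

\begin{theorem}\label{theo:corr} (see Section \ref{sect:corr})
For every $m\geq0$ there is $\eps_m>0$ with the following property. For every $m$-truncated Kan fibration $p:E\to B$ there is a continuous map
$$
\rho:\{(a,b)\in\Ar(E)\times\MM(B)\ ;\ e_{m+2}(a,b)<\eps_m\}\longrightarrow\MM(E)
$$
such that $p\,\rho(a,b)=b$, and $\rho(x,px)=x$ for all $x\in\MM(E)$.
\end{theorem}

This allows us to answer the questions recalled above. For $G$ an abelian group with a complete invariant metric bounded by $1$, set $\BB G=L(\Omega,G)/G$. With the quotient metric it is a group of the same kind.

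\begin{theorem}\label{theo:EM} (see Section \ref{sect:EM})
Let $\Gamma$ be a discrete abelian group. For every $n\geq0$, the projection $L(\Omega,\BB^n\Gamma)\to\BB^{n+1}\Gamma$ is a locally trivial, universal principal $\BB^n\Gamma$-bundle. The group $\BB^n\Gamma$ is an ANR, and is homotopy equivalent to a CW-complex $K(\Gamma,n)$. If $\Gamma\neq0$ is countable and $n\geq1$, it is a manifold modeled on $\ell^2$.
\end{theorem}

Section \ref{sect:add} contains two other consequences. Every topological group is weakly equivalent, as a group, to one with a complete bi-invariant metric. Moreover, after a stabilization, two countable Kan complexes are homotopy equivalent if and only if their realizations are \emph{isometric}.

Several ideas used below come from earlier work. The description of points of $|F|$ as step functions is due to Besser, Grayson and Drinfeld (see \cite{BESSER,DRINFELD}). Drinfeld derives from it a metric on $|F|$, and Gavrilovich and Pimenov \cite{GP} interpret it through simplicial maps out of the nerve of $[0,1]$. For simplicial complexes, comparison theorems like Theorem \ref{theo:weak} are due to Dowker \cite{DOWKER} and Marin \cite{SRV}. The model for Theorem \ref{theo:fib} (1) is Quillen's theorem \cite{QUILLEN}. Correcting a single almost-cocycle by coning from a random vertex is the standard proof that a simplex is a coboundary expander \cite{MW,GROMOV}. The difficulty in Theorem \ref{theo:corr} is to do this continuously, over a parameter space of infinite dimension and without convexity. We use the successive approximations of Michael \cite{MICHAEL}, and replace convex combinations by cutting and pasting on $\Omega$, as do Fryszkowski \cite{FRY} and Bressan and Colombo \cite{BC}. Dimension shifting by means of $L(\Omega,G)$ comes from Moore's measurable cohomology (see \cite{AM}). We use \cite{GJ} for simplicial homotopy theory and \cite{HU} for ANRs.

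\section{Preliminaries on random variables}

\subsection{Choosing points along chains}
A \emph{chain} in a simplicial complex is a sequence of nonempty faces $\sigma_1\subsetneq\dots\subsetneq\sigma_r$. At most $s^s$ chains end at a given face of cardinality $s$, and their length is at most $s$. We set
$$A(s,l)=(2^{l+2}s^s)^s.$$
Let $\Xi$ be a probability space. For $Z\subset\Xi^{\N}$ measurable, we denote by $\PP(Z\mid w_1,\dots,w_r)$ the probability of the section of $Z$ obtained by fixing the first $r$ coordinates.

\begin{lemma}\label{lem:choice}
Let $\KK$ be a simplicial complex, and let $Z_{\sigma,l}\subset\Xi^{\N}$ be measurable, for $\sigma\in\KK$ and $l\geq0$. There are points $\omega_\sigma\in\Xi$ such that, for every chain and every $l$,
$$
\PP(Z_{\sigma_1,l}\mid\omega_{\sigma_1},\dots,\omega_{\sigma_r})\leq A(\#\sigma_r,l)\,\PP(Z_{\sigma_1,l}).
$$
\end{lemma}
\begin{proof}
We choose $\omega_\sigma$ by induction on $s=\#\sigma$. For each $l$ and each chain ending at $\sigma_r=\sigma$ we require
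$$
\PP(Z_{\sigma_1,l}\mid\omega_{\sigma_1},\dots,\omega_{\sigma_r})\leq2^{l+2}s^s\,\PP(Z_{\sigma_1,l}\mid\omega_{\sigma_1},\dots,\omega_{\sigma_{r-1}}).
$$
By Fubini's theorem and Markov's inequality, this excludes a set of $\omega_\sigma$ of probability at most $2^{-l-2}s^{-s}$. The sum of these bounds is at most $1/2$, so a choice exists. Multiplying the inequalities along a chain gives the claim.
\end{proof}

It is essential for us that the constants depend neither on the dimension of $\KK$ nor on the number of faces containing a given one.

\subsection{Mixing}
Let $Y$ be metrizable and $(\varphi_i)_{i\in J}$ a locally finite partition of unity on $Y$. We write $J_y=\{i\ ;\ \varphi_i(y)>0\}$.

\begin{lemma}\label{lem:mix}
Let $\eta:Y\to\,]0,\infty[$ be continuous, and let $\Psi$ be a finite set of functions $\psi:J\times J^n\times\Omega^n\to[0,1]$ which are Borel in the last variable. There is a continuous map $y\mapsto\kappa_y$ from $Y$ to $L(\Omega,J)$ such that $\kappa_y$ has values in $J_y$ and, for all $\psi\in\Psi$ and $j\in J_y$,
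$$
\int_{\Omega^n}\psi(j,\kappa_y(t_1),\dots,\kappa_y(t_n),\underline t)\,\dd\underline t\ \leq\ \max_{\underline i\in J_y^n}\int_{\Omega^n}\psi(j,\underline i,\underline t)\,\dd\underline t+\eta(y).
$$
\end{lemma}
\begin{proof}
Order $J$ totally, let $q_y$ be the nondecreasing variable with law $(\varphi_i(y))_i$, and for $R\geq1$ set $\kappa_{y,R}(t)=q_y(Rt\bmod1)$. This depends continuously on $(y,R)$. For $g\in L^1(\Omega^n)$ and intervals $I_1,\dots,I_n\subset\Omega$ we have
$$
\int g(\underline t)\prod_k\mathbf 1_{I_k}(Rt_k\bmod1)\,\dd\underline t\ \longrightarrow\ \prod_k\la(I_k)\int g\qquad(R\to\infty),
$$
uniformly in the intervals. Indeed this is clear for the indicator of a box, and follows in general by density. Hence the left-hand side in the statement, computed for $\kappa_{y,R}$, tends to a convex combination of the integrals on the right. The convergence is locally uniform in $y$, because locally only finitely many indices occur. So $Y$ is covered by open sets $U$ on which the inequalities hold for all $R$ at least equal to some $R_U$. Averaging the $R_U$ by a partition of unity subordinate to this cover gives a continuous function $R(y)$, and we take $\kappa_y=\kappa_{y,R(y)}$.
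\end{proof}

The next two lemmas are essentially known (see \cite{BP,BC}). We give proofs since we make no separability assumption. They also hold with $\Omega^{(n)}$ in place of $\Omega$, these probability spaces being isomorphic.

\begin{lemma}\label{lem:AR}
If $X\neq\emptyset$ then $L(\Omega,X)$ is an AR.
\end{lemma}
\begin{proof}
Let $Y_0\neq\emptyset$ be closed in a metric space $Y$, and $f:Y_0\to L(\Omega,X)$ continuous. Take a Dugundji system, that is a locally finite partition of unity on $Y\setminus Y_0$ and points $y_i\in Y_0$ with $d(y,y_i)\leq2d(y,Y_0)$ for $i\in J_y$. Apply Lemma \ref{lem:mix} to $\psi(j,i,t)=d(f(y_i)(t),f(y_j)(t))$ and $\eta=d(\bullet,Y_0)$, and set $f(y)(t)=f(y_{\kappa_y(t)})(t)$ for $y\notin Y_0$. This is continuous outside $Y_0$. For $j\in J_y$ we have $d(f(y),f(y_j))\leq\max_{i\in J_y}d(f(y_i),f(y_j))+d(y,Y_0)$, which gives continuity along $Y_0$.
\end{proof}

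By an \emph{abelian metric group} we mean one whose metric is complete, invariant and bounded by $1$. We write $\|g\|=d(g,0)$.

\begin{lemma}\label{lem:sel}
Let $\pi:H\to H'$ be a continuous open surjective homomorphism of abelian metric groups. Then $L(\Omega,H)\to L(\Omega,H')$ has a continuous section mapping $0$ to $0$.
\end{lemma}
\begin{proof}
We may give $H'$ the quotient metric, which is uniformly equivalent to its own. Let $\theta>0$. Take a locally finite partition of unity on $L(\Omega,H')$ and finitely valued elements $y_i$ with $\|y-y_i\|\leq\theta$ for $i\in J_y$. Lift $y_i$ to $x_i\in L(\Omega,H)$ with $\|x_i\|\leq\|y_i\|+\theta$. Apply Lemma \ref{lem:mix} to the functions $\|x_i(t)\|$ and $\|y_i(t)-y_j(t)\|$, with $\eta=\theta$. The continuous map given by $s_\theta(y)(t)=x_{\kappa_y(t)}(t)$ satisfies
$$\|s_\theta(y)\|\leq\|y\|+3\theta,\qquad\|y-\pi s_\theta(y)\|\leq4\theta.$$
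Set $y^0=y$ and $y^{k+1}=y^k-\pi s_{2^{-k}}(y^k)$. The series $\sum_ks_{2^{-k}}(y^k)$ converges uniformly to a continuous section $s$, and we take $s-s(0)$.
\end{proof}

\section{The weak homotopy type}\label{sect:weak}

In this section we prove Theorem \ref{theo:weak}. Here and later we use that $d_n$ increases with $n$, so that $d\leq d_n+2^{-n}$. For $x,x'\in\MM(F)$, the number $d_n(x,x')$ is simply the probability that $x(T)\neq x'(T)$ on $\Omega^{(n)}$.

\subsection{Sampling}
Let $x$ be an array which is simplicial on a finite set $X$, and $\mu$ a probability measure on $X$. The pair $(x(X),\mu)$ defines a point $x[\mu]\in|F|$. It depends continuously on $\mu$, and does not change if $X$ is replaced by the support of $\mu$. When $q_\mu$ is injective on $T$ we have $\iota(x[\mu])(T)=x(q_\mu(T))$.

Let $\Xi=\prod_{N\geq1}\prod_{j=1}^N[\frac{j-1}N,\frac jN]$, with the product of the uniform laws. For $\xi\in\Xi$ let $\mu_N(\xi)$ be the average of the Dirac masses at $\xi_{N,1},\dots,\xi_{N,N}$. Fix $r\geq1$. To $(\xi^1,\dots,\xi^r)\in\Xi^r$ we associate the $2r$ measures $\mu_N(\xi^i)$, $\mu_{N+1}(\xi^i)$. We denote by $\mathcal C_N$ their convex hull, by $\nu_N$ their sum, and by $X_N$ the support of $\nu_N$.

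The law of $X_N$ has a bounded density on $\Omega^{(r(2N+1))}$. Hence each $x\in\MM(F)$ is almost surely simplicial on $X_N$, and there is $R_N\geq1$ such that
\begin{equation}\label{eq:dens}
\PP(x,x'\text{ do not agree on }X_N)\leq R_N\,d(x,x').
\end{equation}

\begin{lemma}\label{lem:sample}
Let $C\subset\MM(F)$ be compact. There are positive numbers $\gamma_N\to0$ such that, for every array $x$ representing an element of $C$, the following holds outside a Borel subset of $\Xi^r$ of probability at most $\gamma_N$: the array $x$ is simplicial on $X_N$, and $d(x,\iota(x[\mu]))\leq\gamma_N$ for all $\mu\in\mathcal C_N$.
\end{lemma}
\begin{proof}
Given $\gamma>0$, we prove the assertion with $\gamma$ in place of $\gamma_N$, for all $N$ larger than a bound independent of $x$. Choose $k$ with $2^{-k}\leq\gamma/2$, and then $0<\theta\leq\gamma/8$ with $3(2r)^k\theta\leq\gamma^2/4$.

View $x$ as a function of $k$-tuples of distinct points. By Lusin's theorem it is locally constant on a compact set $V\subset\Omega^k$ of such tuples, of measure at least $1-\theta$. So there is $\beta>0$ such that $x$ takes the same value at any two points of $V$ at sup-distance at most $\beta$. Apply this to the members $x'$ of a finite $\theta$-net of $C$ for $d_k$, and intersect with $\{x=x'\}$. We get a single $\beta$ valid for all $x$, with a Borel set $V$ depending on $x$, whose complement $Z$ has measure at most $2\theta$.

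For $\mu\in\mathcal C_N$ the distribution function of $\mu$ is within $1/N$ of the identity, and so is $q_\mu$. Assume $1/N\leq\beta$. If $\underline t$ and $q_\mu(\underline t)$ both lie in $V$, then $x$ and $\iota(x[\mu])$ have the same value at $\underline t$. Therefore, for all $\mu\in\mathcal C_N$,
$$
d_k(x,\iota(x[\mu]))\leq\la^{\otimes k}(Z)+\mu^{\otimes k}(Z)\leq2\theta+\nu_N^{\otimes k}(Z).
$$
The measure $\nu_N$ is a sum of masses at most $1/N$ placed at independent points, and its expectation is $2r\la$. Expand $\nu_N^{\otimes k}(Z)$. The terms using $k$ different points have total expectation at most $(2r)^k\la^{\otimes k}(Z)$, and the other ones have total weight at most $k^2(2r)^{k-1}/N$. For $N\geq k^2/\theta$ the expectation of $\nu_N^{\otimes k}(Z)$ is thus at most $\gamma^2/4$. By Markov's inequality $\nu_N^{\otimes k}(Z)\leq\gamma/4$ outside a set of probability at most $\gamma$, and there $d(x,\iota(x[\mu]))\leq\gamma$.
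\end{proof}

\subsection{Proof of Theorem \ref{theo:weak}}
Every point of $|F|$ is represented by a pair $(\alpha,u)$ with $\alpha$ nondegenerate and $u$ interior. Suppose that two such pairs $(\alpha,u)$ and $(\alpha',u')$ have the same image. For almost every sequence $t_1,t_2,\dots$ and for $k$ large, the maps $q_u$ and $q_{u'}$ are surjective on $T=\{t_1,\dots,t_k\}$ and $(q_u|_T)^*\alpha=(q_{u'}|_T)^*\alpha'$. The Eilenberg--Zilber lemma gives $\alpha=\alpha'$ and $q_u(t_1)=q_{u'}(t_1)$. Hence $u=u'$, and $\iota$ is injective. Its image is dense by Lemma \ref{lem:sample}. If $F$ is finite then $|F|$ is compact, so $\iota$ is a homeomorphism.

Now let $D=\Delta_k$ with $k\geq0$, and let $f:D\to\MM(F)$ and $f_0:\partial D\to|F|$ be continuous maps with $f|_{\partial D}=\iota f_0$. To prove that $\iota$ is a weak equivalence it suffices to deform $(f,f_0)$, through such pairs, to a pair $(\iota g,g|_{\partial D})$ with $g:D\to|F|$ continuous. The image of $f_0$ lies in $|F'|$ for a finite simplicial subset $F'$.

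Apply Lemma \ref{lem:sample} to $C=f(D)$ and $r=k+2$. Choose $N_0$ such that $2A(r,0)\gamma_N<1$ for $N\geq N_0$. We call $h$ the height of $(y,h)\in D\times[N_0,\infty[$, and set $f(y,h)=f(y)$. Triangulate this space with $\partial D\times[N_0,\infty[$ as a subcomplex, and let $N(\sigma)$ be the integer part of the maximal height on a simplex $\sigma$. A triangulation can be subdivided so as to refine any open cover. So we may assume that on each simplex $\sigma$ the height varies by at most $1$, and $f$ varies by at most $\gamma_N/(rR_N)$, where $N=N(\sigma)$. In particular
\begin{equation}\label{eq:level}
\sigma\subset\tau\ \Longrightarrow\ N(\tau)\in\{N(\sigma),N(\sigma)+1\}.
\end{equation}

For each vertex $v$ choose an array $x_v$ representing $f(v)$, with values in $F'$ if $v$ lies over $\partial D$. For each simplex $\sigma$ choose one of its vertices $v_\sigma$. With $N=N(\sigma)$, let $Z_\sigma\subset\Xi^r$ be the union of the exceptional set of Lemma \ref{lem:sample} for $x_{v_\sigma}$ and of the event that the $x_v$, $v\in\sigma$, do not all agree on $X_N$. By \eqref{eq:dens} we have $\PP(Z_\sigma)\leq2\gamma_N$. Lemma \ref{lem:choice}, used with $l=0$ only, provides points $\xi_\sigma\in\Xi$ such that $\PP(Z_{\sigma_1}\mid\xi_{\sigma_1},\dots,\xi_{\sigma_s})<1$ for every chain. So $(\xi_{\sigma_1},\dots,\xi_{\sigma_s})$ extends to an $r$-tuple lying outside $Z_{\sigma_1}$.

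Let $\hat\sigma$ be the barycenter of $\sigma$. On the simplex of the barycentric subdivision attached to this chain we set
$$
G\Big(\sum_ju_j\hat\sigma_j\Big)=x_v\Big[\sum_ju_j\,\mu_{N(\sigma_j)}(\xi_{\sigma_j})\Big]\in|F|,\qquad v\in\sigma_1.
$$
By \eqref{eq:level} the measure in brackets belongs to the set $\mathcal C_{N(\sigma_1)}$ of our $r$-tuple. Hence the right-hand side is defined, continuous, and independent of $v\in\sigma_1$. The first term of any subchain contains $\sigma_1$, so these formulas agree on common faces. They define a continuous map $G:D\times[N_0,\infty[\,\to|F|$. For $(y,h)$ in the above simplex,
$$
d(\iota G(y,h),f(y))\leq\gamma_{N(\sigma_1)}+\gamma_{N(\sigma_s)},\qquad N(\sigma_s)\geq N(\sigma_1)\geq h-2.
$$
Thus $\iota G(\bullet,h)\to f$ uniformly as $h\to\infty$. Over $\partial D$ the map $G$ has values in the compact space $|F'|$, on which $\iota$ is an embedding, so there it extends continuously to $h=\infty$ by $f_0$. Letting $h$ go from $\infty$ to $N_0$ gives the required deformation. \qed

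\section{Continuous correction of arrays}\label{sect:corr}

In this section we prove Theorem \ref{theo:corr}. We fix an $m$-truncated Kan fibration $p:E\to B$ and set
$$\eps_m=\frac1{2A(m+2,m+2)},\qquad C_k=k^kA(k,2k).$$
Subsets of good sets are good, so $e_n$ increases with $n$. Viewing $z=(a,b)$ as an array in $E\times B$, we have $|e_n(z)-e_n(z')|\leq d_n(z,z')$. The theorem is obtained by iterating the following statement.

\begin{proposition}\label{prop:step}
Let $Y$ be metrizable and $z=(a,b):Y\to\Ar(E)\times\MM(B)$ continuous, with $e_{m+2}(z)<\eps_m$ everywhere. Let $n\geq m+2$ and $\eta>0$. There is a continuous map $a':Y\to\Ar(E)$ such that, at every point of $Y$,
\begin{enumerate}
\item $e_n(a',b)\leq\eta$;
\item $d_k(a,a')\leq C_k\,e_{2k}(a,b)+\eta$ for all $k\leq n$;
\item $a'=a$ if $e_{2n}(a,b)=0$.
\end{enumerate}
\end{proposition}

To deduce the theorem, let $Y$ be the domain of $\rho$ and $(a^0,b)$ the inclusion map. For $j\geq1$ construct $a^j$ from $a^{j-1}$ by the proposition, with $n=2j+m+2$ and $\eta=\eta_j=2^{-j}\eps_m/C_j$. By (1) the hypothesis persists at each step. By (1) and (2),
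$$d_j(a^j,a^{j+1})\leq C_j\eta_j+\eta_{j+1}\leq2^{1-j}.$$
So $d(a^j,a^{j+1})\leq3\cdot2^{-j}$, and the $a^j$ converge uniformly to a continuous map $\rho$. By (1) we have $e_n(\rho,b)=0$ for all $n$, which means that $\rho$ has values in $\MM(E)$ and lifts $b$. By (3) we have $\rho(x,px)=x$.

The rest of the section proves the proposition. We use a small parameter $0<\theta\leq\eps_m/n$, and $O(\theta)$ denotes a quantity bounded by $\theta$ times a constant depending only on $n$.

\subsection{Proof of Proposition \ref{prop:step}: cone points}
Choose a locally finite partition of unity $(\varphi_i)_{i\in J}$ on $Y$ and arrays $z_i=(a_i,b_i)$, defined everywhere, such that $d_{2n}(z(y),z_i)\leq\theta$ for $i\in J_y$. Let $\KK$ be the complex of nonempty subsets of the $J_y$ having at most $n$ elements.

For $\sigma\in\KK$, call a finite set $X\subset\Omega$ \emph{$\sigma$-coherent} if the $z_i$, $i\in\sigma$, agree on $X$ and the corresponding $b_i$ are simplicial on $X$. Call it \emph{$\sigma$-good} if moreover it is good for these $z_i$. Both properties persist when $X$ or $\sigma$ is made smaller.

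Let $Z_{\sigma,0}\subset\Omega^{\N}$ be the event that the first $2n$ coordinates fail to be distinct or to form a $\sigma$-coherent set. For $l\geq1$, let $Z_{\sigma,l}$ be the event that the first $l$ coordinates fail to be distinct or to form a $\sigma$-good set. If $\sigma\subset J_y$, comparing each $z_i$ with $z(y)$ gives
\begin{equation}\label{eq:Z}
\PP(Z_{\sigma,0})\leq n\theta,\qquad\PP(Z_{\sigma,l})\leq e_l(z(y))+n\theta\quad(1\leq l\leq2n).
\end{equation}
Let $\omega_\sigma\in\Omega$ be the points provided by Lemma \ref{lem:choice}. For a chain $c=(\sigma_1\subsetneq\dots\subsetneq\sigma_r)$ set $W_c=\{\omega_{\sigma_1},\dots,\omega_{\sigma_r}\}$.

Let $T\subset\Omega$ be finite, possibly empty, and $\sigma\in\KK$. We call the \emph{pair} $(T,\sigma)$ coherent (resp.\ good) if, for every nonempty chain $c$ of faces of $\sigma$, the points $\omega_{\sigma_j}$ are distinct and outside $T$, and $T\cup W_c$ is $\sigma_1$-coherent (resp.\ $\sigma_1$-good). These properties again persist when $T$ or $\sigma$ is made smaller.

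\begin{lemma}\label{lem:pairs}
Let $\sigma\in\KK$ with $\sigma\subset J_y$.
\begin{enumerate}
\item If $\#\sigma\leq m+2$ then $(\emptyset,\sigma)$ is good.
\item For $T\in\Omega^{(n)}$, the pair $(T,\sigma)$ is coherent except with probability $O(\theta)$.
\item For $\#\sigma\leq k\leq n$ and $T\in\Omega^{(k)}$, it is good except with probability at most $C_ke_{2k}(z(y))+O(\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to test the chains ending at $\sigma$, since appending $\sigma$ to a chain does not change its first term. Fix such a chain, of length $r\leq\#\sigma$, and condition on $\omega_{\sigma_1},\dots,\omega_{\sigma_r}$. We use Lemma \ref{lem:choice} and \eqref{eq:Z}.

In (1), the conditional probability of $Z_{\sigma_1,m+2}$ is less than $A(m+2,m+2)\cdot2\eps_m=1$. So the $\omega_{\sigma_j}$ are distinct and lie in a $\sigma_1$-good set. In (2) and (3), take for $T$ the next $n$, resp.\ $k$, coordinates. A failure for our chain implies $Z_{\sigma_1,0}$, resp.\ $Z_{\sigma_1,2k}$. These events have conditional probability at most $A(n,0)n\theta$, resp.\ $A(k,2k)(e_{2k}(z(y))+n\theta)$. We conclude by summing over at most $n^n$, resp.\ $k^k$, chains.
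\end{proof}

\subsection{Proof of Proposition \ref{prop:step}: a local rule}
Let $(T,\sigma)$ be coherent. Let $K(T,\sigma)$ be the join of the full simplex on $T$ with the barycentric subdivision of $\sigma$. It is contractible. Its simplices are the pairs $(S,c)$ made of a subset $S\subset T$ and a chain $c$ of faces of $\sigma$, not both empty. We order the vertices of $(S,c)$ by identifying them with $S\cup W_c\subset\Omega$. These orders are compatible with faces, so we can regard $K(T,\sigma)$ as a simplicial set. Set
$$\alpha(S,c)=a_i(S\cup W_c),\qquad\beta(S,c)=b_i(S\cup W_c),$$
where $i$ is taken in the first term of $c$, or in $\sigma$ if $c$ is empty. By coherence the choice of $i$ does not matter. An index allowed for $(S,c)$ is allowed for all its faces. Hence $\beta$ is a simplicial map $K(T,\sigma)\to B$, and if the pair is good then $\alpha$ is a simplicial lift of $\beta$. Both are compatible with making $T$ or $\sigma$ smaller.

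A \emph{cell} is a coherent pair $(T,\sigma)$ together with a coloring $\kappa:T\to\sigma$. Its \emph{subcells} are the $(T',\sigma')$ with $T'\subset T$, $\kappa(T')\subset\sigma'\subset\sigma$ and $\sigma'\neq\emptyset$, with the restricted coloring.

\begin{lemma}\label{lem:rule}
One can attach to each cell a simplicial lift $\Lambda:K(T,\sigma)\to E$ of $\beta$, compatibly with restriction to subcells, in such a way that $\Lambda=\alpha$ on good cells. For fixed $\sigma$ and a fixed sequence of colors, the simplex $\Lambda(T,\emptyset)$ is a Borel function of $T\neq\emptyset$ with countable range.
\end{lemma}
\begin{proof}
We argue by induction on $\#T+\#\sigma$. For a good cell take $\alpha$. This is compatible with subcells, since these are good too.

Otherwise, let $K'\subset K=K(T,\sigma)$ be the union of the complexes of the proper subcells. The complexes of two subcells $(T',\sigma')$ and $(T'',\sigma'')$ are disjoint if $\sigma'\cap\sigma''=\emptyset$, and otherwise meet along the complex of the subcell $(T'\cap T'',\sigma'\cap\sigma'')$. So the lifts already constructed glue to a lift of $\beta$ on $K'$. We show that it extends to $K$.

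Assume $T\neq\emptyset$. Then $K'$ is covered by a finite family of contractible subcomplexes which is closed under nonempty intersections. By the nerve theorem it is homotopy equivalent to the poset of proper subcells. This poset is contractible, as shown by the monotone maps
$$(T',\sigma')\ \geq\ (\emptyset,\sigma')\ \leq\ (\emptyset,\sigma).$$
So $K'\subset K$ is anodyne, and the lift extends because $p$ is a Kan fibration.

Assume $T=\emptyset$. By Lemma \ref{lem:pairs} (1) we have $\#\sigma\geq m+3$. So $K$ is a ball and $K'$ is its boundary, a sphere of dimension at least $m+1$. By the theory of minimal fibrations, the pullback of $p$ to the contractible $K$ is a trivial fibration followed by a projection $K\times\Phi\to K$, where $\Phi$ is a Kan complex equivalent to the fiber. As $p$ is $m$-truncated, every map $K'\to\Phi$ is null-homotopic and therefore extends to $K$. Hence the lift extends.

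We choose one extension for each such lifting problem, once and for all, identifying $T$ with $\{1,\dots,\#T\}$. For fixed $\sigma$ and fixed colors, it follows by induction that $\Lambda$ depends only on the position of the points of $T$ relative to the $\omega_\tau$, $\tau\subset\sigma$, and on the values $z_i(S\cup W_c)$ for $i\in\sigma$. These are finitely many Borel functions of $T$ with countable range, which proves the last claim.
\end{proof}

Let $T\neq\emptyset$ and $\kappa:T\to J$ with $\kappa(T)\in\KK$. If $(T,\kappa(T))$ is coherent, let $\ell(T,\kappa)\in E(T)$ be the simplex $\Lambda(T,\emptyset)$ of this cell. Otherwise set $\ell(T,\kappa)=a_{\kappa(\min T)}(T)$. For $\emptyset\neq S\subset T$ the pair $(S,\kappa(S))$ is a subcell. So Lemma \ref{lem:rule} gives, for every $i\in\kappa(T)$:
\begin{itemize}
\item[(a)] if $(T,\kappa(T))$ is coherent, then $S\mapsto\ell(S,\kappa|_S)$ is simplicial on $T$ and $p\,\ell(T,\kappa)=b_i(T)$;
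\item[(b)] if $(T,\kappa(T))$ is good, then $S\mapsto\ell(S,\kappa|_S)$ agrees with $a_i$ on $T$.
\end{itemize}

\subsection{Proof of Proposition \ref{prop:step}: conclusion}
We define functions $\psi_0,\dots,\psi_n:J\times J^n\times\Omega^n\to\{0,1\}$. For $1\leq k\leq n$ write $T=\{t_1,\dots,t_k\}$ and $\sigma=\{i_1,\dots,i_k\}$. We let $\psi_k(j,\underline i,\underline t)=0$ exactly when $\sigma\in\KK$, the pair $(T,\sigma)$ is good, and $z_j,z_{i_1}$ agree on $T$. We define $\psi_0$ like $\psi_n$, with `coherent' in place of `good'. When all the indices lie in $J_y$, Lemma \ref{lem:pairs} gives
$$\int\psi_0=O(\theta),\qquad\int\psi_k\leq C_ke_{2k}(z(y))+O(\theta).$$
Let $\kappa_y$ be given by Lemma \ref{lem:mix} for these functions, with error $\theta$. The same bounds then hold after substituting $\kappa_y(t_s)$ for each $i_s$. Define
$$
\tilde a(y)(T)=\begin{cases}\ell(T,\kappa_y|_T)&\text{if }\#T\leq n,\\ a(y)(T)&\text{if }\#T>n.\end{cases}
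$$
This is an array by Lemma \ref{lem:rule}. It depends continuously on $y$, because $d_n(\tilde a(y),\tilde a(y'))\leq n\,d(\kappa_y,\kappa_{y'})$.

Fix $y$ and $j\in J_y$. The arrays $z_j$ and $z(y)$ agree on a random set of at most $n$ points, except with probability at most $\theta$. When they do, the vanishing of $\psi_0$ implies by (a) that this set is good for $(\tilde a(y),b(y))$, and the vanishing of $\psi_k$ implies by (b) that $\tilde a(y)$ and $a(y)$ agree on it. Therefore
\begin{equation}\label{eq:tilde}
e_n(\tilde a,b)=O(\theta),\qquad d_k(a,\tilde a)\leq C_ke_{2k}(a,b)+O(\theta)\quad(k\leq n).
\end{equation}

It remains to ensure (3). Let $u(y)=\min(1,e_{2n}(z(y))/\theta)$. Set $a'(y)(T)=\tilde a(y)(T)$ if $\min T<u(y)$, and $a'(y)(T)=a(y)(T)$ otherwise. Then $a'$ is continuous and satisfies (3). Both $d_k(a,a')$ and $d_k(\tilde a,a')$ are at most $d_k(a,\tilde a)$. Where $u=1$ we have $a'=\tilde a$. Where $u<1$ we have $e_{2n}(a,b)<\theta$, hence $d_n(\tilde a,a')=O(\theta)$. So \eqref{eq:tilde} also holds for $a'$, and (1) and (2) follow for $\theta$ small enough. \qed

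\section{Fibrations and neighborhood retracts}\label{sect:fib}

\subsection{Proof of Theorem \ref{theo:fib} (1)}
Assume first that $p$ is $m$-truncated. For $x\in\MM(E)$ we have $e_{m+2}(x,b)\leq d_{m+2}(px,b)$. Let $U\subset\MM(B)$ be an open ball of radius $\eps_m/2$ for $d_{m+2}$. Given a homotopy $H:X\times[0,1]\to U$ and a lift $h$ of $H(\bullet,0)$, the map $(w,t)\mapsto\rho(h(w),H(w,t))$ lifts $H$ and starts at $h$. Being a Hurewicz fibration is a local property over a paracompact base \cite{DOLD}, so $\MM(p)$ is one.

In general we use the Moore--Postnikov tower of $p$. We recall its properties, since $B$ need not be a Kan complex. Set $P_{-1}=B$. For $m\geq0$ let $P_m$ be the quotient of $E$ in which two simplices are identified when they have the same image in $B$ and the same restriction to the $m$-skeleton. The map $E\to P_m$ is surjective, and bijective in degrees at most $m$.

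It is also a Kan fibration. Indeed, consider a horn in $E$ lying over the class of $\alpha\in E_k$. If $k\leq m+1$ then $\alpha$ fills it. If $k\geq m+2$ the horn contains the $m$-skeleton, so any filler over $p(\alpha)$ is in the class of $\alpha$. Consequently $P_m\to P_{m-1}$ is a Kan fibration: a horn in $P_m$ is contractible, so it lifts to $E$, where it can be filled over $P_{m-1}$. This fibration is $m$-truncated, since a simplex of dimension $>m$ in $P_m$ is determined by its boundary and its image in $B$.

Thus all the maps $\MM(P_m)\to\MM(P_{m-1})$ are Hurewicz fibrations. The tower is eventually equal to $E$ in each degree, so $\MM(E)=\varprojlim\MM(P_m)$ as a topological space. Lifting a homotopy successively through the tower proves the claim. \qed

\subsection{Proof of Theorem \ref{theo:fib} (2)}
By Lemma \ref{lem:AR} the space $\Ar(F)$ is a countable product of ARs, hence an AR. If $\pi_n(F)=0$ for $n>m$, then Theorem \ref{theo:corr} applied to $F\to*$ shows that $\MM(F)$ is a retract of an open subset of $\Ar(F)$. So it is an ANR. An ANR has the homotopy type of a CW-complex. If $\MM(F)$ has such a homotopy type, then $\iota$ is a homotopy equivalence by Theorem \ref{theo:weak} and Whitehead's theorem.

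Finally, assume that $\iota$ is a homotopy equivalence, and let $v$ be a vertex of $F$. Since $|F|$ is locally contractible, $\iota(v)$ has a neighborhood $U$ whose inclusion into $\MM(F)$ is null-homotopic. Each element of $\pi_n(F,v)$ is represented by a simplex $\alpha\in F_n$ whose boundary is constant at $v$. If $\#T\leq n$ then no map $T\to[n]$ is onto, so $\iota(\alpha,u)$ and $\iota(v)$ agree on $T$ for all $u\in\Delta_n$. The sphere defined by $\alpha$ in $\MM(F)$ thus stays within $2^{-n}$ of $\iota(v)$. For $n$ large it lies in $U$, whatever $\alpha$ is, and so $\pi_n(F,v)=0$. \qed

\section{Iterated classifying spaces}\label{sect:EM}

\subsection{Measurable cochains}
Let $G$ be an abelian metric group and $C^q(G)=L(\Omega^{(q+1)},G)$ for $q\geq0$. We view its elements as alternating functions of $q+1$ distinct points. The usual coboundary $\delta:C^q(G)\to C^{q+1}(G)$ is continuous, and we denote its kernel by $Z^q(G)$.

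If $z\in Z^{q+1}(G)$ then, for almost every $\omega$, the cochain $z_\omega=z(\omega,\bullet)$ satisfies $\delta z_\omega=z$. Moreover $\int\|z_\omega\|\dd\omega=\|z\|$. Hence
\begin{equation}\label{eq:delta}
\delta:C^q(G)\to Z^{q+1}(G)
\end{equation}
is surjective and open. We say that $G$ has property $(S_q)$ if \eqref{eq:delta} has a continuous section over a neighborhood of $0$. Such a section can be translated so as to map $0$ to $0$. Since $Z^0(G)=G$, the map \eqref{eq:delta} for $q=0$ is identified with $L(\Omega,G)\to\BB G$. So $(S_0)$ is the local cross-section property of \cite{CCS}.

\begin{lemma}\label{lem:discrete}
A discrete abelian group $\Gamma$ has $(S_q)$ for all $q\geq0$.
\end{lemma}
\begin{proof}
Let $E_n$ and $B_n$ be the groups of normalized $q$-cochains and $(q+1)$-cocycles on the $n$-simplex, with values in $\Gamma$. The coboundary $E\to B$ is a surjective homomorphism of simplicial groups with kernel $K(\Gamma,q)$, hence a $q$-truncated Kan fibration. An element of $\MM(E)$ is determined by its restriction to $\Omega^{(q+1)}$, which is an arbitrary element of $C^q(\Gamma)$. Likewise $\MM(B)=Z^{q+1}(\Gamma)$. These identifications are homeomorphisms and turn $\MM(E)\to\MM(B)$ into $\delta$. The map $z\mapsto\rho(0,z)$ of Theorem \ref{theo:corr} is the required section.
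\end{proof}

\begin{lemma}\label{lem:shift}
If $G$ has $(S_{q+1})$, then $\BB G$ has $(S_q)$.
\end{lemma}
\begin{proof}
Write $LG=L(\Omega,G)$, and let $z\in Z^{q+1}(\BB G)$. Each choice below is continuous in $z$ and vanishes for $z=0$.

By Lemma \ref{lem:sel} we can lift $z$ to $\tilde z\in C^{q+1}(LG)$. As $\delta z=0$, the cochain $\delta\tilde z$ has values in $G$, so it belongs to $Z^{q+2}(G)$. For $z$ near $0$, property $(S_{q+1})$ provides $w\in C^{q+1}(G)$ with $\delta w=\delta\tilde z$. Then $\tilde z-w\in Z^{q+1}(LG)$ is a cocycle lifting $z$.

Fubini's theorem gives isometries $C^k(LG)=L(\Omega,C^k(G))$ commuting with $\delta$, whence $Z^{q+1}(LG)=L(\Omega,Z^{q+1}(G))$. Lemma \ref{lem:sel}, applied to \eqref{eq:delta}, now provides $v\in C^q(LG)$ with $\delta v=\tilde z-w$. The image of $v$ in $C^q(\BB G)$ has coboundary $z$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:EM}}
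By Lemmas \ref{lem:discrete} and \ref{lem:shift} and induction on $n$, the group $G=\BB^n\Gamma$ has $(S_q)$ for all $q$. In particular $L(\Omega,G)\to\BB G$ has a local section at $0$, and by translation it is a locally trivial principal $G$-bundle. Its base is metrizable, and its total space is contractible by Lemma \ref{lem:AR}. So it is universal \cite{DOLD}.

Each point of $\BB G$ has an open neighborhood homeomorphic to a retract of an open subset of the AR $L(\Omega,G)$. Being an ANR is a local property, so $\BB G$ is an ANR and has the homotopy type of a CW-complex. It is path connected and $\pi_{k+1}(\BB G)\simeq\pi_k(G)$. By induction $\BB^n\Gamma$ is a $K(\Gamma,n)$.

If $\Gamma$ is countable, these groups are separable. By \cite{DT}, a separable completely metrizable group which is an ANR and is not locally compact is an $\ell^2$-manifold. It remains to see that $\BB G$ is not locally compact when $G\neq0$. Take $g\neq0$ in $G$, $0<u<1/2$, and independent sets $A_1,A_2,\dots\subset\Omega$ of measure $u$. The classes of the $g\mathbf 1_{A_k}$ have norm at most $u$. The difference of two of these functions takes each of the values $0$ and $g$ on a set of measure at least $u(1-u)$. So the classes are at mutual distance at least $u(1-u)\|g\|$, and no neighborhood of $0$ is compact. \qed

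\begin{remark}
Local sections do not exist for all abelian metric groups. If $G$ has $(S_0)$, it is a retract of an open subset of $L(\Omega,G)$, hence an ANR. This excludes for instance the infinite metrizable profinite abelian groups. We do not know whether every abelian metric group which is an ANR has $(S_0)$.
\end{remark}

\section{Additional properties}\label{sect:add}

\subsection{Groups}
Since $\MM$ preserves finite products, it turns simplicial monoids, groups and rings into complete metric ones.

\begin{proposition}
For every topological group $H$, the maps $H\leftarrow|\Sing H|\to\MM(\Sing H)$ are continuous homomorphisms and weak homotopy equivalences, and the metric of $\MM(\Sing H)$ is complete and bi-invariant. If $G$ is a simplicial group with finitely many nonzero homotopy groups, then $\MM(WG)\to\MM(\overline WG)$ is a locally trivial, universal principal $\MM(G)$-bundle.
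\end{proposition}
\begin{proof}
Multiplying two arrays by a third one, on either side, does not change the sets on which they agree. This gives bi-invariance, and the rest of the first claim follows from Theorem \ref{theo:weak} and the naturality of $\iota$.

For the second claim, $\MM$ preserves the isomorphism $G\times WG\simeq WG\times_{\overline WG}WG$. The map $\MM(WG)\to\MM(\overline WG)$ is a fibration with path connected base and nonempty total space, so it is onto. The maps $\rho(x,\bullet)$ are local sections, hence it is a locally trivial principal bundle. Its total space is contractible by Theorem \ref{theo:fib} (2).
\end{proof}

\subsection{Homotopy types as isometry types}
Let $Q_n$ be the set of maps from the nonempty subsets of $[n]$ to $\Z$. Taking images of subsets makes $Q$ a simplicial set. In $Q$ the boundary of a simplex always has countably infinitely many fillers, so $Q$ is a contractible Kan complex.

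\begin{proposition}
Two countable Kan complexes $F$ and $G$ are homotopy equivalent if and only if the separable complete metric spaces $\MM(F\times Q)$ and $\MM(G\times Q)$ are isometric.
\end{proposition}
\begin{proof}
If the spaces are isometric, Theorem \ref{theo:weak} shows that $F$ and $G$ are weakly equivalent, hence homotopy equivalent.

Conversely, the mapping path space of a homotopy equivalence $F\to G$ is a countable simplicial set $H$ with trivial fibrations onto $F$ and $G$. We construct bijections $(H\times Q)_n\to(F\times Q)_n$ over $F_n$, commuting with face maps, by induction on $n$. Let $\alpha\in F_n$. The bijections in lower degrees match the lifts of the boundary of $\alpha$ on the two sides. On both sides each such lift has countably infinitely many fillers over $\alpha$, and we match these arbitrarily. The definitions of $\MM$ and of its metric use only face maps. So $\MM(H\times Q)$ is isometric to $\MM(F\times Q)$, and likewise to $\MM(G\times Q)$.
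\end{proof}

\end{document}
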